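\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rk}{rk}

\begin{document}
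\title{Bounded wild ramification and $K(\pi,1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Achinger, connected affine varieties of characteristic $p>0$ are \'etale $K(\pi,1)$ spaces. We prove that, away from $p$, the affine space is already a $K(\pi,1)$ for the quotient of its fundamental group that classifies covers with logarithmic conductor less than $c$ at infinity, for every real number $c>1$. The key step is a Bertini theorem which fibers the affine space in affine lines so that the higher direct images of a given local system are locally constant and obey the same ramification bound.

We deduce that these quotients have finite projective resolutions of length equal to the dimension, uniformly at all primes $\ell\neq p$. We then show that the cohomology of a local system of conductor at most $c$ on any smooth affine variety is computed by the covers of conductor at most $c$ plus a constant that depends only on the embedded variety.
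\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}\label{setting}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a connected smooth closed subscheme $U$ of $\bA^N_k$. Given a quotient $\Pi$ of $\pi_1(U)$, we say that $U$ is {\it a $K(\Pi,1)$ away from $p$} if the canonical map
\[
H^i(\Pi,\sF)\to H^i(U,\sF)
\]
is bijective for every $i$ and every finite $\Pi$-module $\sF$ of order prime to $p$.

\subsection{}
Achinger discovered that this holds for $\Pi=\pi_1(U)$. His theorem covers all connected affine $\bF_p$-schemes and all finite coefficients (\cite{Ach}). However, the group $\pi_1(U)$ is extremely large. Finiteness properties are recovered by bounding the wild ramification, which Deligne proposed to do by restriction to curves. Examples are his finiteness theorem for $\ell$-adic sheaves (\cite{EK}), Hiranouchi's Hermite--Minkowski theorem (\cite{Hir}) and the Betti number estimates of Hu and Teyssier (\cite{HT25}). Hu proved that bounds on curves are governed by the conductors of Abbes and Saito (\cite{AS02,Hu}).

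We ask whether a quotient with bounded ramification still carries the whole cohomology of $U$. This does not follow from Achinger's theorem by a limit argument. A class of positive degree dies on some cover, but this cover has new classes, which require further covers. One needs a single ramification bound that survives infinitely many repetitions. The closest earlier comparison known to us concerns the tame quotient in degree $2$ (\cite{ESS}).

\subsection{}\label{defcond}
An {\it arc} on $U$ is a $k$-morphism $h:\spec K\to U$, where $K$ is the fraction field of the henselization of a smooth $k$-curve at a closed point. Using the coordinates $x_j$ of $\bA^N_k$, we put
\[
\deg h=\max\{0,-\ord_Kh^*x_1,\ldots,-\ord_Kh^*x_N\}.
\]
A finite \'etale cover or a local system on $U$ has {\it conductor $\leq c$} if, for every arc $h$ and every $r>c\cdot\deg h$, the upper numbering ramification group $G_K^r$ acts trivially on its geometric fiber. It has {\it conductor $<c$} if it has conductor $\leq c'$ for some $c'<c$. These conditions define quotients $\pi_1^{\leq c}(U)$ and $\pi_1^{<c}(U)$ of $\pi_1(U)$. On $\bA^n_k$, the conductor is the Abbes--Saito logarithmic conductor along the hyperplane at infinity (Theorem \ref{Hu}). Our main result is the following.

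\begin{theorem}[{Theorem \ref{main}}]\label{intromain}
For every $n\geq 1$ and every real number $c>1$, the affine space $\bA^n_k$ is a $K(\pi_1^{<c}(\bA^n_k),1)$ away from $p$.
\end{theorem}

Consequently, the homological behaviour of these groups away from $p$ is that of the fundamental group of a finite aspherical complex.

\begin{corollary}[{Corollary \ref{FP}}]
Let $c>1$ and $\Pi=\pi_1^{<c}(\bA^n_k)$. For every prime $\ell\neq p$, we have $\mathrm{cd}_\ell\,\Pi=n$, and the $\bZ_\ell[[\Pi]]$-module $\bZ_\ell$ has a resolution of length $n$ by finitely generated projective modules. Their numbers of generators are bounded independently of $\ell$.
\end{corollary}

Over a finite field, the theorem shows that $\bA^n$ is a $K(\Gamma,1)$ away from $p$ for a group $\Gamma$ with finitely many open subgroups of each index (Remark \ref{finitefield}).

\subsection{}
For an arbitrary smooth affine variety we obtain the comparison up to a shift of the bound. The shift is independent of the conductor, of the rank and of the coefficients.

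\begin{theorem}[{Theorem \ref{general}}]\label{introgeneral}
There is a constant $\delta$, depending only on $U\subseteq\bA^N_k$, with the following properties. Let $c\geq 0$ and let $\sF$ be a finite $\pi_1^{\leq c}(U)$-module of order prime to $p$.
\begin{itemize}
\item[(1)] The map $H^i(\pi_1^{\leq c+\delta}(U),\sF)\to H^i(U,\sF)$ is split surjective.
\item[(2)] The kernel of $H^i(\pi_1^{\leq c}(U),\sF)\to H^i(U,\sF)$ dies in $H^i(\pi_1^{\leq c+\delta}(U),\sF)$.
\item[(3)] If $U$ admits an \'etale morphism to an affine space, then it is a $K(\Pi,1)$ away from $p$ for an intermediate quotient $\pi_1^{\leq c+\delta}(U)\twoheadrightarrow\Pi\twoheadrightarrow\pi_1^{\leq c}(U)$.
\end{itemize}
\end{theorem}

By (1) and (2), the group $H^i(U,\sF)$ is isomorphic to the image of
\[
H^i(\pi_1^{\leq c+\delta}(U),\sF)\to H^i(\pi_1^{\leq c+2\delta}(U),\sF).
\]
Part (3) applies to a basis of the Zariski topology of any smooth variety. For tori, the statement of Theorem \ref{intromain} holds for all $c>0$ (Corollary \ref{tori}).

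The restriction to coefficients prime to $p$ is necessary, and $\delta$ cannot always be $0$ (Remark \ref{limits}). We do not know whether every $U$ is a $K(\pi_1^{<c}(U),1)$ away from $p$ for large $c$, and we do not treat singular varieties.

\subsection{}
Achinger's proof rests on a Bertini theorem: after a non-linear automorphism of $\bA^n_k$, a given local system has locally constant direct images on $\bA^{n-1}_k$. We need a version that controls their ramification. Let $q\geq 4$ be a power of $p$, fixed throughout.

\begin{theorem}[{Theorem \ref{bertini} and Corollary \ref{betti}}]\label{introbertini}
Let $n\geq2$, $c\geq 1$, and let $\sF$ be an $\bF_\ell$-local system of conductor $\leq c$ on $\bA^n_k=\bA^1_k\times\bA^{n-1}_k$, where $\ell\neq p$. There are $\lambda,\mu\in k^{n-1}$ such that, for
\[
f:\bA^n_k\to\bA^{n-1}_k,\qquad (y,x)\mapsto x-\lambda y^q-\mu y^{q-1},
\]
the sheaves $R^if_*\sF$ are local systems of conductor $\leq c$.
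\end{theorem}

This is a bound of the kind conjectured by Leal (\cite{Leal}) and proved in geometric situations in \cite{HT21,Hu}. Those results assume tame ramification along the horizontal boundary. Here the horizontal ramification is arbitrary.

\subsection{}
As in \cite{Ach}, we make all fibers of $f$ approach a general boundary point in a general direction. Near this point, we split $\sF$ according to its slopes. Since $q$ is a power of $p$, a small motion along a fiber is very close to a motion along a straight line. This forces the part of slopes $>1$ to have no nearby cycles at the boundary point, even when the fiber escapes to infinity (Proposition \ref{collar}). The contribution of the part of slopes $\leq1$ has ramification bounded independently of $\sF$. The remaining contribution is controlled by \cite{Hu}.

Pulling a cover back by $f$ can multiply its conductor by $q$, so Theorem \ref{introbertini} alone does not give Theorem \ref{intromain}. We therefore apply the Bertini theorem on an Artin--Schreier self-cover of $\bA^n_k$ of large degree. After returning to the base, the loss becomes arbitrarily small.

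\subsection{}
Preliminaries are collected in \S\ref{recall}. The local analysis occupies \S\ref{discs} and \S\ref{divisor}. We prove the Bertini theorem in \S\ref{direct}, Theorem \ref{intromain} in \S\ref{affine} and Theorem \ref{introgeneral} in \S\ref{smooth}.

\subsection*{Notation}
We write $\Lambda=\bF_\ell$ for a prime $\ell\neq p$. A {\it local system} is a locally constant constructible sheaf of $\Lambda$-modules, and a {\it cover} is a finite \'etale surjection. A sheaf and its pull-backs are often denoted by the same letter. We write $X_{(z)}$ for a strict localization, $\fm_A$ for the maximal ideal of a local ring $A$, and $\kappa\{u_1,\ldots,u_r\}$ for the henselization of $\kappa[u_1,\ldots,u_r]$ at the origin.

\section{Conductors and ramification bounds}\label{recall}

\subsection{}
In this section, $S=\spec\sO_K$ is the henselization of a smooth $k$-curve at a closed point, $s$ is a uniformizer and $\ol\eta$ is the spectrum of a separable closure $\ol K$ of $K$. Slopes are taken in the upper numbering, and $\lc(V)$ denotes the largest slope of a local system $V$ on $\spec K$. A tame extension of degree $m$ multiplies slopes by $m$. For $r>0$, the group $G^r_K$ is pro-$p$. Hence the triviality of its action on $\Lambda$-modules is preserved by extensions and passes through spectral sequences.

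An arc is {\it centered} at a point $z$ of a $k$-scheme $X$ if it extends to a morphism $S\to X$ sending the closed point to $z$. We write $\lc_E(\sF)$ for the Abbes--Saito logarithmic conductor at the generic point of a divisor $E$.

\begin{theorem}[{\cite[Theorems 1.5, 1.9 and 1.14]{Hu}}]\label{Hu}
Let $X$ be a smooth $k$-variety, $E$ a smooth irreducible divisor and $\sF$ a local system on $X-E$.
\begin{itemize}
\item[(1)] For any dense open $E^\circ\subseteq E$, the number $\lc_E(\sF)$ is the least $c\geq0$ such that $\lc(h^*\sF)\leq c\cdot\ord(h^*E)$ for all arcs $h$ on $X-E$ centered on $E^\circ$.
\item[(2)] If $X\to T$ is a smooth relative curve over a $k$-variety and $E$ is a section, the largest slope at $E$ of the restriction of $\sF$ to the geometric fibers is a constructible function on $T$.
\item[(3)] Let $\cY$ be a semi-stable $S$-scheme of finite type and $\sG$ a local system on its generic fiber, with logarithmic conductor $\leq b$ along each component of the special fiber. Then $G_K^r$ acts trivially on all $R^i\Psi\sG$ for $r>b$.
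\end{itemize}
\end{theorem}

\subsection{}\label{test}
By (1), the hypothesis of (3) holds if $\lc(h^*\sG)\leq b\cdot\ord_{K'}(s)$ for all finite extensions $K'/K$ and all $h\in\cY(\sO_{K'})$ centered on a given dense open subset of the special fiber.

\subsection{}\label{ULA}
We use the following properties of universal local acyclicity, for constructible sheaves and separated morphisms of finite presentation (\cite[Theorems 1.6, 1.7 and Proposition 1.8]{HS}). Over a trait, it is equivalent to the vanishing of the vanishing cycles. It descends along faithfully flat quasi-compact base changes. It spreads out from a local ring of the base to a Zariski neighborhood.

\subsection{}\label{criterion}
Let $U$ be as in \ref{setting} and let $\wt U\to U$ be the pro-cover attached to a quotient $\Pi$ of $\pi_1(U)$. By the Hochschild--Serre spectral sequence and Shapiro's lemma, $U$ is a $K(\Pi,1)$ away from $p$ if and only if $H^i(\wt U,\Lambda)=0$ for all $i>0$ and all $\ell\neq p$.

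For $\Pi=\pi_1^{<c}(U)$, it is enough that every class of positive degree with coefficients in a local system of conductor $<c$ dies on a cover of conductor $<c$. Indeed, let $g:Y\to U$ have conductor $<c$. A class in $H^i(Y,\Lambda)=H^i(U,g_*\Lambda)$ that dies on a cover $Y'$ of $U$ vanishes in $H^i(Y\times_UY',\Lambda)$.

\begin{lemma}\label{compose}
Let $g:Y\to U$ be a cover of conductor $\leq b$ and let $g':Z\to Y$ be a cover. Assume that $\lc(h^*g'_*\Lambda)\leq c\cdot\deg(g\circ h)$ for every arc $h$ on $Y$. Then $Z\to U$ has conductor $\leq b+c$.
\end{lemma}

\begin{proof}
Take an arc $\spec K\to U$ of degree $e$. Let $L/K$ be the smallest Galois extension splitting the pull-back of $Y$, and let $r>(b+c)e$. The upper jumps of $L/K$ are at most $be$. Hence $G_K^r=G_L^{\psi(r)}$, where the Herbrand function satisfies
\[
\psi(r)\geq[L:K](r-be)>c\,[L:K]\,e.
\]
Each lift $h:\spec L\to Y$ has $\deg(g\circ h)=[L:K]e$. Thus $G_L^{\psi(r)}$ acts trivially on the fiber of $Z$ over each lift.
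\end{proof}

\section{\'Etale sheaves on small discs}\label{discs}

\subsection{}
In this section, $\kappa$ is any algebraically closed field of characteristic $p$, $\sO=\kappa\{u\}$, $K$ is its fraction field and $V$ is a local system on $\spec K$. For an integer $d\geq1$, define
\[
\theta_d:\kappa\{u\}\to\kappa\{u,\gamma\},\qquad u\mapsto u+\gamma u^d.
\]
The sheaf $V$ extends to a punctured \'etale neighborhood of the origin in $\bA^1_\kappa$. Hence, for $d\geq2$, the same formula defines a local system $\theta_d^*V$ on the generic fiber of an \'etale neighborhood of the whole special fiber of $\spec\sO[\gamma]$. Its nearby cycles $R\Psi(\theta_d^*V)$ form a constructible complex on $\bA^1_\kappa$.

The two lemmas below are forms of the description of ramification by discs, due to Krasner, Deligne (\cite{Del}) and Abbes and Saito (\cite{AS09}). We prove the exact statements that we need.

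\subsection{}
Let $L/K$ be the Galois extension cut out by $V$, with group $G$ of order $e$ and Herbrand function $\phi$. Write $\sO_L=\kappa\{\varpi\}$ and $u=g(\varpi)$. By Weierstrass preparation, $g(\varpi')-g(\varpi)$ is a unit times $\prod_{\sigma\in G}(\varpi'-\sigma\varpi)$. For an integer $j\geq0$, we have (\cite[IV, \S3, Lemme 3]{Ser})
\[
\sum_{\sigma\in G}\min\{\ord_L(\sigma\varpi-\varpi),j+1\}=e(1+\phi(j)).
\]
Therefore
\begin{equation}\label{herbrand}
g(\varpi+T\varpi^{j+1})=u+\varpi^{e(1+\phi(j))}P_j,\qquad P_j\in\kappa[T][[\varpi]]\cap\kappa\{\varpi,T\}.
\end{equation}
For $\sigma$ in the lower ramification group $G_j$, put $T_\sigma=(\sigma\varpi-\varpi)/\varpi^{j+1}\in\sO_L$. Modulo $\varpi$, the series $P_j$ is a non-zero multiple of $\prod_{\sigma\in G_j}(T-T_\sigma)$.

\begin{lemma}\label{krasner}
Assume that $\lc(V)\leq d-1$. Let $A$ be a henselian local $\kappa$-algebra and let $a,a':\sO\to A$ be local $\kappa$-homomorphisms with $a'(u)-a(u)\in a(u)^d\fm_A$. Then $a^*V\cong a'^*V$ on $\spec A[1/a(u)]$.
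\end{lemma}

\begin{proof}
We may assume that $G\neq1$, that $A=\kappa\{u,\gamma\}$, that $a$ is the inclusion and that $a'=\theta_d$. Let $j$ be the largest integer with $G_j\neq1$. Then $\phi(j)=\lc(V)\leq d-1$, and $T=0$ is a simple root of $P_j$ modulo $\varpi$. Thus $(\varpi,P_j)$ is a regular system of parameters of $\kappa\{\varpi,T\}$. Define a local homomorphism $\kappa\{\varpi,T\}\to\kappa\{\varpi,\gamma\}$ by fixing $\varpi$ and sending $P_j$ to $\gamma u^d/\varpi^{e(1+\phi(j))}$. Precompose it with $\varpi\mapsto\varpi+T\varpi^{j+1}$. By \eqref{herbrand}, the resulting map $\sO_L\to\kappa\{\varpi,\gamma\}$ extends $\theta_d$.

Hence both $V$ and $\theta_d^*V$ are trivialized by the $G$-cover $\kappa\{\varpi,\gamma\}[1/u]$ of $A[1/u]$. This cover stays connected over $\gamma=0$, where the two sheaves agree. They therefore define isomorphic representations of $G$.
\end{proof}

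\begin{lemma}\label{acyclic}
If $d\geq2$ and all slopes of $V$ are $>d-1$, then $R\Psi(\theta_d^*V)=0$.
\end{lemma}

\begin{proof}
We first show that $\theta_d^*V$ has no non-zero section on the Milnor fiber $M=\spec(\kappa\{u,\gamma\}\otimes_\sO\ol K)$. The smallest slope of $V$ is $\phi(j)$ for an integer $j$, and $V^{G_j}=0$. Put $B=\kappa[T][[\varpi]]$ and $W=\spec(B\otimes_{\sO_L}\ol K)$, which is an integral scheme. Since $1+\phi(j)>d$, the element $\varpi^{e(1+\phi(j))}P_j/u^d$ lies in $\varpi B$. Sending $\gamma$ to it defines a morphism $W\to M$. By \eqref{herbrand}, the map $\varpi\mapsto\varpi+T\varpi^{j+1}$ lifts this morphism to the $G$-torsor $M\times_{\theta_d,K}L$.

For $\sigma\in G_j$, setting $T=T_\sigma$ gives a point of $W$ with values in the field $\widehat L\otimes_L\ol K$. It lies over the point $\gamma=0$ of $M$, and its image in the torsor is given by $\sigma$. As $W$ is connected, these images lie in one connected component. So the image of $\pi_1(M)$ in $G$ contains $G_j$, and $H^0(M,\theta_d^*V)=0$.

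For $\gamma_0\in\kappa$, put $u'=u+\gamma_0u^d$ and $\gamma'=(\gamma-\gamma_0)(u/u')^d$. Then $u'$ is a uniformizer of $\sO$, the function $\gamma'$ is a coordinate of $\spec\sO[\gamma]$, and $u+\gamma u^d=u'+\gamma'u'^d$. Hence the stalks of $R\Psi(\theta_d^*V)$ at all closed points are isomorphic. In particular, $R^0\Psi=0$. The sheaf $R^1\Psi$ has finite support and $R^i\Psi=0$ for $i\geq2$ (\cite[4.5]{Ill}). Thus $R^1\Psi=0$ as well.
\end{proof}

\begin{corollary}\label{converse}
If $d\geq2$ and $\theta_d^*V\cong V$ on $\spec\kappa\{u,\gamma\}[1/u]$, then $\lc(V)\leq d-1$.
\end{corollary}

\begin{proof}
The sheaf $\theta_d^*V$ is constant on $M$. By Lemma \ref{acyclic}, its direct summand coming from the slopes $>d-1$ has no non-zero section on $M$, so it vanishes.
\end{proof}

\section{\'Etale sheaves near a general point of a divisor}\label{divisor}

\subsection{}
In this section, $X=\bA^n_k$ has coordinates $u$ and $\xi=(\xi_2,\ldots,\xi_n)$, the divisor $E$ is given by $u=0$, and $\jmath:X-E\to X$ is the inclusion. Let $\sF$ be a local system on $X-E$ with $\lc_E(\sF)\leq c$. Let $z\in E(k)$ and let $A$ be a strictly henselian local $k$-algebra. We identify a local morphism $a:\spec A\to X_{(z)}$ with the vector $(a(u),a(\xi))\in A^n$.

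The next proposition is close in spirit to Saito's theory of non-degenerate ramification (\cite{Sai}). We derive it from \S\ref{discs}.

\begin{proposition}\label{local}
There are $\mu\in k^{n-1}$ and a dense open $E^\circ\subseteq E$ with the following property. For each $z\in E^\circ(k)$, there is a decomposition $\sF=\bigoplus_{d=0}^{\lceil c\rceil}\sF_d$ on $X_{(z)}-E$ such that:
\begin{itemize}
\item[(a)] If $a,a':\spec A\to X_{(z)}$ are local and all components of $a'-a$ lie in $a(u)^{d+1}\fm_A$, then $a^*\jmath_!\sF_d\cong a'^*\jmath_!\sF_d$.
\item[(b)] For $d\geq2$, define
\[
\Theta_d:(X\times\bA^1)_{(z,0)}\to X_{(z)},\qquad(u,\xi,\gamma)\mapsto(u,\xi)+\gamma u^d(1,\mu).
\]
Then $\Theta_d^*\jmath_!\sF_d$ is universally locally acyclic for the projection to $X_{(z)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $R$ be the strict henselization of $X$ at the generic point of $E$, and let $G$ be the monodromy group of $\sF$ on $\spec R[1/u]$. For $\mu\in k^{n-1}$, let $\kappa_\mu$ be an algebraic closure of $k(\xi-\mu u)$ and put $R_\mu=\kappa_\mu\{u\}$. We have $R=k(\xi-\mu u)^{\mathrm{sep}}\{u\}$, so $\spec R_\mu\to\spec R$ is a universal homeomorphism. Thus each $\mu$ gives an upper numbering filtration on the same group $G$. Its jumps belong to $\frac1{|G|}\bZ$. They are at most $c$, by Theorem \ref{Hu} (1) and (2) applied to $\xi-\mu u:X\to\bA^{n-1}_k$.

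Hence only finitely many filtrations occur. As $k^{n-1}$ is not a finite union of affine hyperplanes, there are $\mu=\mu_1,\ldots,\mu_n$ giving the same filtration such that the vectors $(1,\mu_i)$ form a basis of $k^n$. On $\spec R[1/u]$, let $\sF_d$ be the sum of the parts of $\sF$ whose slope for this filtration lies in $(d-1,d]$. The decomposition extends to $X'-E'$, where $X'$ is an affine \'etale neighborhood of the generic point of $E$ and $E'=E\times_XX'$ is irreducible.

(a) Let $A=R\{\gamma_1,\ldots,\gamma_n\}$ be the henselization of $R[\gamma_1,\ldots,\gamma_n]$ at the origin of the special fiber. Let $a_i:R\to A$ be the local homomorphism that is the identity on residue fields and is given by
\[
(u,\xi)+u^{d+1}\sum_{j\leq i}\gamma_j(1,\mu_j)\qquad(0\leq i\leq n).
\]
The maps $a_{i-1}$ and $a_i$ agree on $\xi-\mu_iu$. They therefore extend to maps from $R_{\mu_i}$ to the perfection of $A$ that agree on $\kappa_{\mu_i}$. The slopes of $\sF_d$ over $R_{\mu_i}$ are at most $d$. By Lemma \ref{krasner} and the topological invariance of the \'etale site, $a_{i-1}^*\sF_d\cong a_i^*\sF_d$. Hence $a_0^*\sF_d\cong a_n^*\sF_d$ on $\spec A[1/u]$.

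Both sheaves are defined on the locus $u\neq0$ of a neighborhood of the diagonal copy of $E'\times\{0\}$ in $(X'\times\bA^n)\times_{a_n,X}X'$. The isomorphism spreads out to an \'etale neighborhood of the generic point of this copy. It therefore exists on the strict localizations at all closed points of a dense open subset of $E'\times\{0\}$. At such a point it is the universal case of (a), because the $(1,\mu_j)$ form a basis.

(b) Let $P$ be the open subscheme of $(X'\times\bA^1)\times_{\Theta_d,X}X'$ obtained by inverting $1+\gamma u^{d-1}$ and removing the components of $\{u=0\}$ other than the diagonal copy of $E'\times\bA^1$. Let $p_1,p_2:P\to X'$ be the two projections. The map $\Theta_d$ preserves $\xi-\mu u$. So, after base change of $p_1$ to $\spec R_\mu$, the sheaf $p_2^*\jmath_!\sF_d$ is the extension by zero of $\theta_d^*\sF_d$ near the special fiber. Its vanishing cycles are zero by Lemma \ref{acyclic}. By \ref{ULA}, it is universally locally acyclic for $p_1$ over a neighborhood of the generic point of $E'$. Shrinking $X'$, we take for $E^\circ$ the image of $E'$.
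\end{proof}

\begin{corollary}\label{arcbound}
Let $h$ be an arc on $X-E$ centered at $z\in E^\circ(k)$, with ring $k\{s\}$. Let $N\geq1$ and $l\geq2$ be integers. Assume that the substitution $s\mapsto s+\gamma s^l$ changes all coordinates of $h$ by elements of $\gamma\,(h^*u)^Nk\{s,\gamma\}$. Then $\lc(h^*\sF_d)\leq l-1$ for all $d<N$. In particular, every arc $h$ centered at $z$ satisfies
\begin{equation}\label{low}
\lc(h^*(\sF_0\oplus\sF_1))\leq2\ord(h^*u).
\end{equation}
\end{corollary}

\begin{proof}
Combine Proposition \ref{local} (a) and Corollary \ref{converse}. For \eqref{low}, take $N=2$ and $l=2\ord(h^*u)$.
\end{proof}

\begin{proposition}\label{collar}
Assume that $\mu=0$ and that the origin $z$ of $X$ lies in $E^\circ$. Let $S=\spec\sO_K$ be as in \S\ref{recall}, let $\sigma\in\sO_K$ be non-zero and let $\tau\in\sO_K^{n-1}$. Let $o$ be the origin of the special fiber of $\Sigma=\spec\sO_K[v]$, and put
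\[
\Phi=(\sigma v,\tau v^q):\Sigma_{(o)}\to X_{(z)}.
\]
Then $R\Psi(\Phi^*\jmath_!\sF_d)_o=0$ for $d\geq2$. If $\tau\in\sigma^2\sO_K^{n-1}$, this holds for all $d$.
\end{proposition}

\begin{proof}
Let $d\geq2$. Put $Z=(\Sigma\times\bA^1)_{(o,0)}$ and $u=\sigma v$. Besides the projection $\mathrm{pr}:Z\to\Sigma_{(o)}$, consider the $S$-morphism
\[
\nu:Z\to\Sigma_{(o)},\qquad(v,\gamma)\mapsto v(1+\gamma u^{d-1}).
\]
Since $q$ is a power of $p$, we have
\begin{align*}
\Phi\circ\nu&=(u+\gamma u^d,\ \tau v^q+\tau v^q\gamma^qu^{q(d-1)}),\\
\Theta_d\circ(\Phi\times\mathrm{id})&=(u+\gamma u^d,\ \tau v^q).
\end{align*}
As $q(d-1)\geq d+1$, property (a) shows that the pull-backs of $\jmath_!\sF_d$ by these two maps are isomorphic. Call this sheaf $\sG$. By (b), it is locally acyclic for $\mathrm{pr}$, and its stalk at the closed point is zero. Hence $R\mathrm{pr}_*\sG=0$, and so $R\Gamma(Z_{\ol\eta},\sG)=0$. On the other hand, $\nu$ is a strict localization of a smooth morphism, so
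\[
R\Gamma(Z_{\ol\eta},\sG)=R\Gamma(\Sigma_{(o),\ol\eta},\Phi^*\jmath_!\sF_d)=R\Psi(\Phi^*\jmath_!\sF_d)_o.
\]
This proves the first assertion.

Now let $d\leq1$ and $\tau\in\sigma^2\sO_K^{n-1}$. The components of $\tau v^q$ are divisible by $u^2v$. By (a), we may replace $\Phi$ by $(\sigma v,0)$. It then suffices to prove that
\[
C(V,\sigma)=R\Psi((\sigma v)^*\jmath_!V)_o
\]
vanishes for every local system $V$ on $\spec k\{u\}[1/u]$. This is clear for constant $V$. If all slopes of $V$ exceed $1$, decompose $V$ as in Proposition \ref{local} and apply the preceding argument with $n=1$; property (b) is then Lemma \ref{acyclic}.

In general, $C(V,\sigma)$ is concentrated in degree $1$. Indeed, the Milnor fiber is an irreducible limit of affine curves, and the sheaf is a local system extended by zero across $v=0$. Thus $V\mapsto H^1C(V,\sigma)$ is exact. Choose $m$ prime to $p$ such that the pull-back $V'$ of $V$ by $[m]:u=u'^m$ is the sum of a constant sheaf and a sheaf with slopes $>1$. After a tame extension of $K$, we may write $\sigma=\sigma'^m$. On the generic fiber of $\Sigma$, the base change of $[m]$ is given by $v=v'^m$ and $u'=\sigma'v'$. Hence $C([m]_*V',\sigma)=C(V',\sigma')=0$. Since $V$ embeds in $[m]_*V'$, we get $C(V,\sigma)=0$.
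\end{proof}

\section{Ramification bound of higher direct images}\label{direct}

\subsection{}\label{chart}
In this section, $n\geq2$ and $\bA^n_k$ has coordinates $y$ and $x=(x_2,\ldots,x_n)$. We identify $\{y\neq0\}$ with the scheme $X-E$ of \S\ref{divisor} by
\[
u=1/y,\qquad\xi=x/y^q.
\]

\begin{theorem}\label{bertini}
Let $c\geq4$ and let $\sF$ be a local system on $\bA^n_k$ with $\lc_E(\sF)\leq c$. There are $\lambda,\mu\in k^{n-1}$ such that, for $f=x-\lambda y^q-\mu y^{q-1}:\bA^n_k\to\bA^{n-1}_k$, each $R^if_*\sF$ is a local system of conductor $\leq c/q$. Its rank is the $i$-th Betti number of $\sF$ on any geometric fiber. In particular, it vanishes for $i\geq2$.
\end{theorem}

\begin{proof}
By Poincar\'e duality, $Rf_*\sF=R\mathcal Hom(Rf_!\sF^\vee,\Lambda(-1)[-2])$. Replacing $\sF$ by its dual, we need only find $f$ such that the $R^if_!\sF$ are local systems of conductor $\leq c/q$.

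Take $\mu$ and a point $z=(0,\lambda)\in E^\circ(k)$ from Proposition \ref{local}. The change of coordinates $x\mapsto x-\lambda y^q-\mu y^{q-1}$ induces the affine change $\xi\mapsto\xi-\lambda-\mu u$ on $X$. We may therefore assume that $\lambda=\mu=0$, so that $f(y,x)=x$. Let $\sG$ be the extension by zero of $\sF$ to $\bP^1\times\bA^{n-1}_k$.

(i) {\it Local constancy.} Let $S\to\bA^{n-1}_k$ be given by $\tau\in\sO_K^{n-1}$. At the point $\infty$ of the special fiber of $\bP^1_S$, the sheaf $\sG$ is $\Phi^*\jmath_!\sF$ for $\Phi=(v,\tau v^q)$, where $v=1/y$. Proposition \ref{collar} with $\sigma=1$ shows that its nearby cycles vanish there. Hence $\sG$ is locally acyclic over $S$. Applying this along lines in $\bA^{n-1}_k$, we see that the Euler characteristic of the fibers is constant. So is the Swan conductor at $\infty$, by the Grothendieck--Ogg--Shafarevich formula. By \cite[Th\'eor\`eme 2.1.1]{Lau}, $\sG$ is locally acyclic over $\bA^{n-1}_k$, and the $R^if_!\sF$ are local systems.

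(ii) {\it Choice of a model.} Consider an arc on $\bA^{n-1}_k$ of degree $e>0$, given by $t\in K^{n-1}$. Let $a>e/q$ be a rational number with denominator prime to $p$. Such numbers approach $e/q$, so it suffices to show that the slopes of $H^i(\bP^1_{\ol K},\sG)$ are at most $ca$. After a tame extension of $K$, which rescales $e$, $a$ and the slopes alike, we may assume that $a$ is an integer.

Take the model $\bP^1_S$ with coordinate $v=1/(s^ay)$. On $\Sigma=\spec\sO_K[v]$, the map to $X$ is
\[
\Phi=(s^av,\tau v^q),\qquad\tau=s^{aq}t\in s\,\sO_K^{n-1}.
\]
It sends the whole special fiber of $\Sigma$ to $z$. Fix $r>ca$. By proper base change, it is enough to prove that $G_K^r$ acts trivially on all stalks of $R^i\Psi\sG$. Let $o$ be the point $v=0$ of the special fiber.

(iii) {\it The stalks away from $o$.} The sheaf $\sG$ is a local system on the generic fiber of the smooth $S$-scheme $\bP^1_S-\{v=0\}$. An $\sO_{K'}$-point $h$ on which $v$ is a unit gives an arc centered at $z$ with $\ord u=a\ord s$. Theorem \ref{Hu} (1) gives $\lc(h^*\sG)\leq ca\ord s$. The assertion follows from \ref{test} and Theorem \ref{Hu} (3).

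(iv) {\it The stalk at $o$.} By Proposition \ref{collar}, only $\sF_0\oplus\sF_1$ contributes to $R\Psi(\sG)_o$. Extend this summand to $X'-E'$, where $X'\to X$ is an \'etale neighborhood with a single point over $z$ and $E'=E\times_XX'$. Let $\sG'$ be the pull-back of its extension by zero to $\Sigma'=\Sigma\times_XX'$.

Blow up $\Sigma'$ at $o$, then at the point of the special fiber on the strict transform of $\{v=0\}$, and so on, $a$ times in total. We obtain a proper map $\beta:\wt\Sigma\to\Sigma'$ with $\wt\Sigma$ semi-stable over $S$. Let $D$ be the strict transform of $\{v=0\}$ and $o'$ its point on the special fiber. At $o'$, the function $v'=v/s^a$ is a relative coordinate and
\[
\Phi=(s^{2a}v',\ s^{aq}\tau v'^q).
\]
Since $q\geq4$, the second assertion of Proposition \ref{collar} applies with $\sigma=s^{2a}$. Hence $R\Psi(\sG')_{o'}=0$.

The sheaf $\sG'$ is a local system on the generic fiber of $\cY=\wt\Sigma-D$. An $\sO_{K'}$-point $h$ of $\cY$ gives an arc centered at $z$ with $\ord u\leq2a\ord s$. By \eqref{low}, we have $\lc(h^*\sG')\leq4a\ord s\leq ca\ord s$. By \ref{test} and Theorem \ref{Hu} (3), the group $G_K^r$ acts trivially on the nearby cycle sheaves of $\sG'$ on $\cY$. It therefore acts trivially on the cohomology of
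\[
R\Psi(\sG)_o=R\Gamma(\beta^{-1}(o),R\Psi\sG').\qedhere
\]
\end{proof}

\begin{corollary}\label{betti}
Let $c\geq1$ and let $\sF$ be a local system of conductor $\leq c$ on $\bA^n_k$. Then $f$ can be chosen so that the $R^if_*\sF$ are local systems of conductor $\leq c$. Moreover,
\begin{equation}\label{bettibound}
\sum_i\dim_\Lambda H^i(\bA^n_k,\sF)\leq(1+qc)^n\rk\sF,
\end{equation}
and this inequality also holds for $n=1$.
\end{corollary}

\begin{proof}
An arc centered on $E$ has degree at most $q\ord u$. Hence $\lc_E(\sF)\leq qc$, and Theorem \ref{bertini} applies. On a fiber of $f$, the slopes of $\sF$ at infinity are at most $qc$. By the Grothendieck--Ogg--Shafarevich formula, a local system on $\bA^1_k$ with slopes at most $qc$ has total Betti number at most $1+qc$ times its rank. The Leray spectral sequence gives \eqref{bettibound} by induction on $n$.
\end{proof}

Estimates of the shape \eqref{bettibound} are due to Hu and Teyssier (\cite{HT25}). We include this one for use in Corollary \ref{FP}.

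\section{Asphericity of affine spaces}\label{affine}

\subsection{}
We keep the coordinates and the divisor $E$ of \ref{chart}. For a power $Q>1$ of $p$, consider the cover
\[
\wp:\bA^n_k\to\bA^n_k,\qquad(y,x)\mapsto(\hat y,\hat x)=\big(y^{qQ}-y,\ (x_j^Q-x_j)_j\big).
\]
An Artin--Schreier extension defined by a function with a pole of order at most $e$ has upper jumps at most $e$. Hence $\wp$ has conductor $\leq1$.

\begin{lemma}\label{pullback}
Let $c\geq1$ and let $\sF$ be a local system of conductor $\leq c$ on $\bA^n_k$. Then
\[
\lc_E(\wp^*\sF)\leq q+qQ(c-1).
\]
\end{lemma}

\begin{proof}
Let $m$ be prime to $p$. Let $X_m$ be the affine space with coordinates $(w,\zeta)$ and put $E_m=\{w=0\}$. Map $X_m-E_m$ to the target of $\wp$ by $\hat y=w^{-m}$ and $\hat x=\zeta w^{-m}$. Theorem \ref{Hu} (1) gives $\lc_{E_m}(\sF)\leq mc$. Let $E_m^\circ$ be the open subset provided by Proposition \ref{local}, and put $N=\lceil mc\rceil+1$.

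Let $h$ be an arc on the source of $\wp$, centered at a point $(0,\lambda)$ of $E$ such that $(0,(\lambda_j^Q)_j)\in E_m^\circ$. These points form a dense open subset of $E$. Put $i=\ord(h^*u)$. We claim that
\begin{equation}\label{claim}
\lc(h^*\wp^*\sF)\leq qi+qQi\,(N/m-1).
\end{equation}
After a tame extension, we may assume that $m$ divides $i$. Then $\wp\circ h$ lifts to an arc on $X_m-E_m$ centered at $(0,(\lambda_j^Q)_j)$, with $\ord w=qQi/m$. The right side of \eqref{claim} is now an integer $l-1\geq qi$.

Apply the substitution $s\mapsto s+\gamma s^l$, where $s$ is a uniformizer. The functions $y$ and $x_j$ have poles of order at most $qi$. So they change by elements of the ideal
\[
I=\gamma s^{l-1-qi}k\{s,\gamma\}.
\]
As $\wp$ is additive, $\hat y$ and $\hat x_j$ also change by elements of $I$. Since $\hat y$ has a pole of order exactly $qQi$ and $m$ is prime to $p$, the functions $w=\hat y^{-1/m}$ and $\zeta_j=\hat x_j/\hat y$ change by elements of $s^{qQi}I=\gamma w^Nk\{s,\gamma\}$. Corollary \ref{arcbound} now gives \eqref{claim}.

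By Theorem \ref{Hu} (1), we obtain $\lc_E(\wp^*\sF)\leq q+qQ(N/m-1)$. Letting $m$ tend to infinity proves the lemma.
\end{proof}

\begin{theorem}\label{main}
For all $n\geq1$ and $c>1$, the scheme $\bA^n_k$ is a $K(\pi_1^{<c}(\bA^n_k),1)$ away from $p$.
\end{theorem}

\begin{proof}
We argue by induction on $n$, for all $c$ at once. Let $\sF$ be a local system of conductor $\leq c_0$, where $1\leq c_0<c$, and let $\alpha\in H^i(\bA^n_k,\sF)$ with $i>0$. By \ref{criterion}, it suffices to kill $\alpha$ on a cover of conductor $<c$.

If $i=1$, the class $\alpha$ defines an extension of $\Lambda$ by $\sF$. This extension has conductor $\leq c_0$, and the Galois cover that it cuts out kills $\alpha$. This settles the case $n=1$.

Assume that $i\geq2$ and $n\geq2$. Choose $Q$ with $c_0+2/Q<c$ and put $c_1=1+Q(c_0-1)$. By Lemma \ref{pullback}, we have $\lc_E(\wp^*\sF)\leq qc_1$, and $qc_1\geq4$. Theorem \ref{bertini} provides $f:\bA^n_k\to\bA^{n-1}_k$ such that the $R^jf_*\wp^*\sF$ are local systems of conductor $\leq c_1$, which vanish for $j\geq2$.

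Let $\wt B$ be the pro-cover of $\bA^{n-1}_k$ with group $\pi_1^{<c_1+1}(\bA^{n-1}_k)$. These local systems are constant on $\wt B$. By induction and \ref{criterion}, they have no higher cohomology there. The Leray spectral sequence gives
\[
H^i(\bA^n_k\times_{f,\bA^{n-1}_k}\wt B,\ \wp^*\sF)=0.
\]
Hence there is a cover $B\to\bA^{n-1}_k$ of conductor $<c_1+1$ such that $\wp^*\alpha$ dies on $Z=\bA^n_k\times_{f,\bA^{n-1}_k}B$.

For every arc $h$ on the source of $\wp$, we have
\[
\deg(f\circ h)\leq\max\{0,-q\ord y,-\ord x_2,\ldots,-\ord x_n\}=\frac1Q\deg(\wp\circ h).
\]
By Lemma \ref{compose}, the composite $Z\to\bA^n_k\xrightarrow{\wp}\bA^n_k$ has conductor at most
\[
1+\frac{c_1+1}Q=c_0+\frac2Q<c.
\]
This cover kills $\alpha$.
\end{proof}

\begin{corollary}\label{FP}
Let $c>1$, $\Pi=\pi_1^{<c}(\bA^n_k)$ and $\ell\neq p$. Then $\mathrm{cd}_\ell\,\Pi=n$, and there is an exact sequence
\[
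0\to P_n\to\cdots\to P_0\to\bZ_\ell\to0
\]
in which each $P_i$ is a projective $\bZ_\ell[[\Pi]]$-module with at most $\lceil(1+qc)^n\rceil$ generators.
\end{corollary}

\begin{proof}
Theorem \ref{main} and Artin vanishing give $\mathrm{cd}_\ell\,\Pi\leq n$. Choose $m\geq3$ prime to $p$. The curve $Y:T^p-T=y^m$ has positive genus. By Lemma \ref{compose}, the cover $y^Q-y:Y\to\bA^1_k$ has conductor $\leq1+m/Q$, which is $<c$ for large $Q$. Thus $Y^n$ defines an open subgroup of $\Pi$, whose cohomology in degree $n$ is $H^n(Y^n,\Lambda)\neq0$. Hence $\mathrm{cd}_\ell\,\Pi=n$.

Let $P_\bullet$ be the minimal projective resolution of $\bZ_\ell$ by profinite $\bZ_\ell[[\Pi]]$-modules. For every simple module $\sF$, we have
\[
\mathrm{Hom}_\Pi(P_i,\sF)=H^i(\Pi,\sF)=H^i(\bA^n_k,\sF).
\]
So $P_i=0$ for $i>n$. By Nakayama's lemma, a profinite module $P$ has $g$ generators as soon as $\dim\mathrm{Hom}_\Pi(P,\sF)\leq g\dim\sF$ for all simple $\sF$. We conclude by \eqref{bettibound}.
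\end{proof}

\begin{remark}\label{finitefield}
Let $k$ be an algebraic closure of a perfect field $k_0$. The kernel of $\pi_1(\bA^n_k)\to\pi_1^{<c}(\bA^n_k)$ is normal in $\pi_1(\bA^n_{k_0})$. Let $\Gamma$ be the quotient. It defines the same pro-cover as in Theorem \ref{main}, so $\bA^n_{k_0}$ is a $K(\Gamma,1)$ away from $p$ for $c>1$. If $k_0$ is finite, there are only finitely many covers of a given degree with ramification bounded by a given divisor (\cite{Hir}). Then $\Gamma$ has finitely many open subgroups of each index.
\end{remark}

\section{Cohomology of smooth affine varieties}\label{smooth}

\subsection{}
In this section, $U\subseteq\bA^N_k$ is as in \ref{setting} and has positive dimension. The next lemma combines the algebraic tubular neighborhood with the device of adding $p$-th powers to make an \'etale map finite (cf. \cite{Ked,Ach}).

\begin{lemma}\label{retract}
There are a connected smooth closed subscheme $W$ of an affine space, morphisms $\iota:U\to W$ and $\rho:W\to U$ with $\rho\circ\iota=\mathrm{id}$, a cover $g:W\to\bA^M_k$ and an integer $Q\geq1$ such that
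\[
\deg(\iota\circ h)=\deg h,\qquad\deg(\rho\circ h')\leq\deg h',\qquad\deg(g\circ h')=Q\deg h'
\]
for all arcs $h$ on $U$ and $h'$ on $W$. If $U$ is \'etale over an affine space, we may take $W=U$.
\end{lemma}

\begin{proof}
Since $U$ is affine, its tangent bundle has a complement $\mathcal N$ in $U\times\bA^N_k$. The map $\omega:\mathcal N\to\bA^N_k$, $(x,n)\mapsto x+n$, is \'etale along the zero section. Its \'etale locus $W$ is the non-vanishing locus of a section of a line bundle, so it is affine. Let $\iota$ be the zero section and $\rho$ the projection. If an \'etale map $\omega:U\to\bA^M_k$ is given, take $W=U$ instead. In both cases put $M=\dim W$.

We have $\sO(W)=\rho^*\sO(U)\oplus\ker\iota^*$. Embed $W$ in an affine space by the functions $\rho^*x_j$ together with finitely many elements of $\ker\iota^*$. This gives the first two relations. Let $\ol W$ be the projective closure. Choose linear forms $L_1,\ldots,L_M$ with no common zero on $\ol W-W$. Choose a power $Q$ of $p$ exceeding the degrees of polynomials representing the components $\omega_j$. Then $g=(\omega_j+L_j^Q)_j$ is \'etale. It extends to a morphism $\ol W\to\bP^M_k$ that pulls back the hyperplane at infinity to $Q$ times the hyperplane section at infinity. Hence $g$ is finite and satisfies the last relation.
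\end{proof}

\begin{theorem}\label{general}
There is a constant $\delta$, depending only on $U\subseteq\bA^N_k$, for which assertions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem \ref{introgeneral} hold.
\end{theorem}

\begin{proof}
Take the data of Lemma \ref{retract}. By Theorem \ref{Hu} (1) for $\bP^M_k$, the cover $g$ has conductor $\leq b$ for some $b\geq1$. Put $\delta=Q(b+1)$. Given $c\geq0$, put $c'=c/Q+b+1$, and let $\Pi$ be the image of $\pi_1(W)$ in $\pi_1^{<c'}(\bA^M_k)$. As $b<c'$, the pro-cover of $W$ attached to $\Pi$ is the pro-cover of $\bA^M_k$ attached to $\pi_1^{<c'}(\bA^M_k)$. By Theorem \ref{main} and \ref{criterion}, $W$ is a $K(\Pi,1)$ away from $p$.

Let $Y\to U$ be a cover of conductor $\leq c$. Along an arc $h'$ on $W$, the slopes of $\rho^*Y$ are at most $c\deg h'=(c/Q)\deg(g\circ h')$. By Lemma \ref{compose}, the cover $\rho^*Y\to\bA^M_k$ has conductor $\leq b+c/Q<c'$. In the other direction, the pull-back by $g\circ\iota$ of a cover of conductor $<c'$ has conductor $\leq Qc'=c+\delta$. Therefore $\iota$ and $\rho$ induce homomorphisms
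\[
\pi_1^{\leq c+\delta}(U)\to\Pi\to\pi_1^{\leq c}(U),
\]
whose composite is the canonical projection. When $W=U$, this proves (3).

In general, the composite
\[
H^i(U,\sF)\xrightarrow{\rho^*}H^i(W,\rho^*\sF)=H^i(\Pi,\sF)\to H^i(\pi_1^{\leq c+\delta}(U),\sF)\to H^i(U,\sF)
\]
is $\iota^*\rho^*=\mathrm{id}$, which proves (1). A class in $H^i(\pi_1^{\leq c}(U),\sF)$ that vanishes on $U$ also vanishes in $H^i(W,\rho^*\sF)=H^i(\Pi,\sF)$. It therefore vanishes in $H^i(\pi_1^{\leq c+\delta}(U),\sF)$, which proves (2).
\end{proof}

\begin{corollary}\label{tori}
Let $U=\bG_{m,k}^n$ be embedded as a closed subscheme of $\bA^N_k$ by characters. Then $U$ is a $K(\pi_1^{<c}(U),1)$ away from $p$ for every $c>0$.
\end{corollary}

\begin{proof}
For $m$ prime to $p$, the $m$-th power map $[m]:U\to U$ is a cover of conductor $0$, and $\deg([m]\circ h)=m\deg h$. Let $\sF$ have conductor $\leq c_0<c$ and let $\alpha\in H^i(U,\sF)$ with $i>0$. Then $[m]^*\sF$ has conductor $\leq mc_0$. By Theorem \ref{introgeneral} (1), the class $[m]^*\alpha$ dies on a cover of conductor $\leq mc_0+\delta$. By Lemma \ref{compose}, the composite of this cover with $[m]$ has conductor $\leq c_0+\delta/m$, which is $<c$ for large $m$. We conclude by \ref{criterion}.
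\end{proof}

\begin{remark}\label{limits}
(i) Theorem \ref{main} fails for $p$-torsion coefficients. We have $H^2(\bA^1_k,\bZ/p)=0$. If $H^2(\pi_1^{<c}(\bA^1_k),\bZ/p)$ vanished, the character defined by $T^p-T=y$ would lift to characters of $\pi_1^{<c}(\bA^1_k)$ of order $p^j$ for all $j$. By Artin--Schreier--Witt theory, such a lift has conductor at least $p^{j-1}$.

(ii) One cannot always take $\delta=0$ in Theorem \ref{introgeneral}. The complement $U$ of the diagonal in $\bP^1_k\times\bP^1_k$ is affine and contains $\bA^2_k$ as a dense open subset. So its tame fundamental group $\pi_1^{\leq0}(U)$ is trivial, whereas $H^2(U,\Lambda)\neq0$.
\end{remark}

\begin{thebibliography}{HT25}

\bibitem[AS02]{AS02} A. Abbes and T. Saito, {\it Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002).

\bibitem[AS09]{AS09} A. Abbes and T. Saito, {\it Analyse micro-locale $\ell$-adique en caract\'eristique $p>0$: le cas d'un trait}, Publ. Res. Inst. Math. Sci. 45 (2009).

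\bibitem[Ach]{Ach} P. Achinger, {\it Wild ramification and $K(\pi,1)$ spaces}, Invent. Math. 210 (2017).

\bibitem[Del]{Del} P. Deligne, {\it Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[EK]{EK} H. Esnault and M. Kerz, {\it A finiteness theorem for Galois representations of function fields over finite fields (after Deligne)}, Acta Math. Vietnam. 37 (2012).

\bibitem[ESS]{ESS} H. Esnault, M. Shusterman and V. Srinivas, {\it Finite presentation of the tame fundamental group}, arXiv:2102.13424.

\bibitem[HS]{HS} D. Hansen and P. Scholze, {\it Relative perversity}, Comm. Amer. Math. Soc. 3 (2023); arXiv:2109.06766.

\bibitem[Hir]{Hir} T. Hiranouchi, {\it A Hermite--Minkowski type theorem of varieties over finite fields}, J. Number Theory 176 (2017).

\bibitem[Hu]{Hu} H. Hu, {\it Semi-continuity of conductors, and ramification bound of nearby cycles}, J. reine angew. Math. 804 (2023). Numbering refers to the arXiv version.

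\bibitem[HT21]{HT21} H. Hu and J.-B. Teyssier, {\it Characteristic cycle and wild ramification for nearby cycles of \'etale sheaves}, J. reine angew. Math. 776 (2021).

\bibitem[HT25]{HT25} H. Hu and J.-B. Teyssier, {\it Estimates for Betti numbers and relative Hermite--Minkowski theorem for perverse sheaves}, arXiv:2502.11060.

\bibitem[Ill]{Ill} L. Illusie, {\it Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).

\bibitem[Ked]{Ked} K. S. Kedlaya, {\it More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. 14 (2005).

\bibitem[Lau]{Lau} G. Laumon, {\it Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne)}, Ast\'erisque 82--83 (1981).

\bibitem[Leal]{Leal} I. Leal, {\it On the ramification of \'etale cohomology groups}, J. reine angew. Math. 749 (2019).

\bibitem[Sai]{Sai} T. Saito, {\it Wild ramification and the cotangent bundle}, J. Algebraic Geom. 26 (2017).

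\bibitem[Ser]{Ser} J.-P. Serre, {\it Corps locaux}, Hermann, 1962.

\end{thebibliography}

\end{document}
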